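\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\ord}{ord}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\iter}[1]{^{\langle #1\rangle}}

\begin{document}

\title{Polynomial orbits and B\"ottcher coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ghioca, Tucker and Zieve that two
complex polynomials of degree at least two share an iterate as soon as an orbit
of one meets an orbit of the other in an infinite set.  The proof uses Siegel's
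theorem on integral points, the existence of B\"ottcher coordinates, and a
dimension count.  It needs no polynomial decomposition, no classification of
curves of small genus, and no heights or specializations.
\end{abstract}


\maketitle


\section{Introduction}
\label{sec intro}

A polynomial $f\in\C[X]$ attaches to each $x\in\C$ its orbit
$\OO_f(x):=\{x,f(x),f(f(x)),\dots\}$.  One expects orbits of unrelated
polynomials to have few points in common.  Ghioca, Tucker and Zieve
\cite[Thm.~1.1]{GTZ2} confirmed this in the following form, and the purpose of
this paper is to give a simpler proof of their result.

\begin{thm}
\label{mainthm}
Let $f,g\in\C[X]$ have degree greater than one, and let $x,y\in\C$.  If
$\OO_f(x)$ and $\OO_g(y)$ have infinitely many elements in common, then
$f\iter{i}=g\iter{j}$ for some positive integers $i,j$.
\end{thm}

Here $f\iter{i}$ is the composite of $i$ copies of $f$.  As was observed in
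\cite{GTZ2}, the theorem extends easily to any number of orbits:

\begin{thm}
\label{linethm}
Let $f_1,\dots,f_d\in\C[X]$ have degree greater than one, and let
$x_1,\dots,x_d\in\C$.  If a line $L\subseteq\C^d$ contains infinitely many
points of $\OO_{f_1}(x_1)\times\dots\times\OO_{f_d}(x_d)$, then
$(f_1\iter{m_1},\dots,f_d\iter{m_d})$ maps $L$ onto itself for some nonnegative
integers $m_1,\dots,m_d$, not all zero.
\end{thm}

The earlier proofs of Theorem~\ref{mainthm} start from the fact that each curve
$f\iter{k}(X)=g\iter{l}(Y)$ has infinitely many points over a finitely generated
ring, and so has a component of small genus.  They then appeal to a
classification of such curves.  Ghioca, Tucker and Zieve treated the case
$\deg(f)=\deg(g)$ in \cite{GTZ1} and the general case in \cite{GTZ2}.  The
general proof combines Siegel's theorem with the classification of Bilu and
Tichy \cite{BT}, with the results of Zieve and M\"uller \cite{ZM} on
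decompositions of iterates, and with a decomposition result from \cite{GTZ1}.
A long case analysis then leaves monomials and Chebychev polynomials, which are
handled separately.

Pakovich \cite{P3} has recently extended Theorem~\ref{mainthm} to rational
functions.  His deduction is brief, but it rests on several substantial results:
Faltings' theorem, his orbifold description \cite{P1} of the curves
$A\iter{k}(X)=U(Y)$ of bounded genus, his earlier treatment \cite{P2} of power,
Chebychev and Latt\`es maps, Moriwaki's heights, and the theorem that two maps
outside these families share an iterate if they have the same periodic points
\cite[Thm.~5.1]{Ye}.  The last of these depends in turn on work of
Baker--DeMarco, Yuan--Zhang, Levin and Levin--Przytycki.

Our proof is confined to polynomials.  It keeps the first step of
\cite{GTZ1,GTZ2}, namely Siegel's theorem, and beyond this it quotes only two
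textbook facts (Lemmas~\ref{samuel} and \ref{bottcher}).  Write $r:=\deg(f)$ and
$s:=\deg(g)$, and let $\phi$ and $\psi$ be B\"ottcher coordinates at infinity, so
that $\phi\circ f=\phi^r$ and $\psi\circ g=\psi^s$.  Siegel's theorem provides
rational functions $u,v$ with $f\iter{k}(u)=g\iter{l}(v)$.  We make no attempt to
determine them.  Instead we take $r^k$ and $s^l$ of comparable size, and consider
the space curve parametrized by
\[
\Bigl(\frac1u,\ \frac1v,\ \frac{r^k\,u'/u}{s^l\,v'/v}\Bigr).
\]
Logarithmic differentiation shows that this curve has contact with an analytic
surface, independent of $k$ and $l$, to an order much larger than its degree.  A
dimension count forces one of these curves to lie in the surface, and this says
exactly that $\psi/\phi$ is constant.  Then $f$ and $g$ commute up to a scalar
factor, and the theorem follows quickly.

Several ideas in this argument have antecedents.  The dimension count adapts, to a
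sequence of curves, the auxiliary polynomial method behind algebraicity criteria
such as those of Izumi \cite{Izumi} and Bost \cite{Bost}.  Bounding the degree of
a quotient of logarithmic derivatives is the device of the Mason--Stothers
theorem.  B\"ottcher coordinates have been applied to other questions about pairs
of polynomials, for instance by Xie \cite{Xie}, in connection with algebraicity
criteria, and by Saleh and Yap \cite{SY}.  Commutation up to a scalar is familiar
from the theory of polynomials with a common Julia set \cite{BE,Beardon}.
Finally, an exponential equation like the one in our last step is used for
monomials in \cite[\S 6]{GTZ2}.

Section~\ref{sec siegel} records what we need from Siegel's theorem, and
Section~\ref{sec zero} contains the dimension count.  We show in
Section~\ref{sec bottcher} that $\psi/\phi$ is constant.  Theorem~\ref{mainthm} is
proved in Section~\ref{sec proof}, and Theorem~\ref{linethm} in
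Section~\ref{sec lines}.

\begin{notation}
We put $\N:=\{1,2,\dots\}$ and $f\iter{0}:=X$, and we write $\ell\iter{-1}$ for
the compositional inverse of a polynomial $\ell$ of degree one.  For
$h\in\C((Z))$, let $\ord(h)$ be the order of vanishing at $Z=0$, with
$\ord(0)=\infty$.  The degree of $h\in\C(Z)$ is its number of poles on
$\PP^1(\C)$, counted with multiplicity.  Thus the degree of a sum, product or
quotient is at most the sum of the degrees, and $\ord(h)\le\deg(h)$ unless $h=0$.
\end{notation}


\section{Siegel's theorem}
\label{sec siegel}

Our only arithmetic input is Siegel's theorem, in Lang's version for finitely
generated rings \cite[Ch.~8, Thms.~2.4 and 5.1]{Lang}.

\begin{thm}
\label{siegel}
Let $R$ be a finitely generated subring of\/ $\C$, with field of fractions $K$.
Let $C$ be a smooth projective geometrically irreducible curve over $K$, and let
$h\in K(C)$ be nonconstant.  If $h$ takes values in $R$ at infinitely many points
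of $C(K)$, then the genus of $C$ is zero and $h$ has at most two poles in $C(\C)$.
\end{thm}

We need two standard consequences.

\begin{cor}
\label{param}
Let $F,G\in\C[X]$ be nonconstant, and suppose that $F(X)=G(Y)$ has infinitely
many solutions in a finitely generated subring $R$ of\/ $\C$.  Then there are
nonconstant $u,v\in\C(Z)$ such that $F(u)=G(v)$ and $\deg(u)\le 2\ord(1/u)$.
\end{cor}

\begin{proof}
Some irreducible component of the curve $F(X)=G(Y)$ contains infinitely many of
the solutions.  Enlarge $R$ so that this component is defined over the field of
fractions $K$, and let $C$ be its smooth projective model.  All but finitely many
of the solutions on the component are nonsingular points of it, and so come from
$C(K)$.  Neither $X$ nor $Y$ is constant on $C$, since otherwise both would be.
By Theorem~\ref{siegel} we have $\C(C)=\C(Z)$, and $X$ has at most two poles on
$C$.  Choose $Z$ to vanish at a pole of $X$ of largest order, and write $X=u(Z)$
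and $Y=v(Z)$.
\end{proof}

\begin{cor}
\label{pillai}
Let $a,b,N$ be nonzero integers, and let $r,s>1$ be integers.  Then only finitely
many $(m,n)\in\N\times\N$ satisfy $ar^m-bs^n=N$.
\end{cor}

\begin{proof}
Each solution gives an integral point
$(r^{\lfloor m/3\rfloor},s^{\lfloor n/3\rfloor})$ on one of the nine curves
$ar^iX^3-bs^jY^3=N$ with $0\le i,j\le 2$.  These curves have genus one, so by
Theorem~\ref{siegel} they have finitely many integral points.
\end{proof}

\begin{remark}
Every proof of Theorem~\ref{mainthm} must account for Corollary~\ref{pillai},
which is the special case $f=X^r$, $g=2^{N(1-s)}X^s$, $x=2^a$, $y=2^{b+N}$.
\end{remark}


\section{A zero estimate}
\label{sec zero}

In this section we show that certain rational curves cannot have very high
contact with a fixed formal hypersurface without lying in it.  Let
$S:=\C[[X_1,\dots,X_n]]$, with maximal ideal $\mm$.  For a proper ideal $I$ of
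$S$ and $D\in\N$, put
\[
\chi_I(D):=\dim_{\C}S/(I+\mm^D).
\]
We recall the basic properties of this Hilbert--Samuel function; they are
\cite[Cors.~11.5 and 11.9]{AM} for the Noetherian local ring $S/I$.

\begin{lemma}
\label{samuel}
For large $D$, the function $\chi_I(D)$ is a polynomial in $D$.  If $H\in\mm$ is
not a zero divisor in $S/I$, then the polynomial attached to $I+HS$ has smaller
degree than the one attached to $I$.
\end{lemma}

\begin{prop}
\label{zero}
Let $H\in S$ and $\kappa\in\N$.  For each $k\in\N$, let $e_k\in\N$, and let
$\gamma_k\in\C(Z)^n$ be a tuple all of whose entries have order at least $e_k$
and degree at most $\kappa e_k$.  If $\ord(H(\gamma_k))/e_k\to\infty$ as
$k\to\infty$, then $H(\gamma_k)=0$ for some $k$.
\end{prop}

\begin{proof}
Substitution of $\gamma_k$ is a ring homomorphism $S\to\C[[Z]]$, which sends the
elements of $\mm^N$ to series of order at least $Ne_k$.  Note that $H\in\mm$,
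since $\ord(H(\gamma_k))>0$ for large $k$.  Consider the proper ideals
\[
I:=\{G\in S:\ G(\gamma_k)=0\text{ for all large }k\}
\quad\text{and}\quad J:=I+HS.
\]
Suppose that $H(\gamma_k)\ne0$ for every $k$.  Since $\C[[Z]]$ is a domain, $H$ is
not a zero divisor in $S/I$.  By Lemma~\ref{samuel}, we can therefore fix
$D\in\N$ with
\[
\chi_I(D)>\chi_J(n\kappa D).
\]
The polynomials of total degree less than $D$ span $S/(I+\mm^D)$, so their image
in $S/I$ has dimension at least $\chi_I(D)$.  This image cannot inject into
$S/(J+\mm^{n\kappa D})$.  Hence some polynomial $P$ of total degree less than $D$
satisfies
\[
P\notin I\quad\text{and}\quad P\in I+HS+\mm^{n\kappa D}.
\]
The second condition and the hypothesis on $H$ show that
\[
\ord(P(\gamma_k))\ge n\kappa De_k\quad\text{for all large $k$.}
\]
On the other hand, the polar divisor of the rational function $P(\gamma_k)$ is at
most $D-1$ times the sum of the polar divisors of the entries of $\gamma_k$, so
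\[
\deg(P(\gamma_k))\le n\kappa(D-1)e_k.
\]
Thus $P(\gamma_k)=0$ for all large $k$, contrary to $P\notin I$.
\end{proof}


\section{B\"ottcher coordinates}
\label{sec bottcher}

In this section we show that polynomials whose orbits have infinite intersection
have the same B\"ottcher coordinate, up to a constant factor.  These coordinates
are supplied by the following classical result \cite[Thm.~9.1]{Milnor}.

\begin{lemma}
\label{bottcher}
If $f\in\C[X]$ has degree $r>1$, then there is a germ $\phi$ of a meromorphic
function at $\infty$, with a simple pole there, such that $\phi\circ f=\phi^r$.
\end{lemma}

We call any such $\phi$ a \emph{B\"ottcher coordinate} of $f$.

\begin{prop}
\label{proportional}
Let $f,g\in\C[X]$ have degrees $r,s>1$ and B\"ottcher coordinates $\phi,\psi$.  If
$\OO_f(x)\cap\OO_g(y)$ is infinite for some $x,y\in\C$, then $\psi=c\phi$ for some
$c\in\C^*$.
\end{prop}

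\begin{proof}
Define power series $A,B\in1+T\C[[T]]$ by
\[
\frac{\phi'(X)}{\phi(X)}=\frac{A(1/X)}{X}\quad\text{and}\quad
\frac{\psi'(X)}{\psi(X)}=\frac{B(1/X)}{X}.
\]
It suffices to show that $A=B$.  We will apply Proposition~\ref{zero} to
\[
H:=(1+X_3)\frac{A(X_1)}{B(X_2)}-1\in\C[[X_1,X_2,X_3]].
\]

Given $k\in\N$, let $l\ge0$ be the integer with $s^l\le r^k<s^{l+1}$.  All but
finitely many elements of $\OO_f(x)\cap\OO_g(y)$ have the form
$f\iter{m}(x)=g\iter{n}(y)$ with $m\ge k$ and $n\ge l$.  Hence
$f\iter{k}(X)=g\iter{l}(Y)$ has infinitely many solutions in the ring generated
by $x$, $y$ and the coefficients of $f$ and $g$.  Let $u,v\in\C(Z)$ be as in
Corollary~\ref{param} for this equation, and put
\[
t:=f\iter{k}(u)=g\iter{l}(v),\qquad
w:=\frac{r^k\,u'/u}{s^l\,v'/v},\qquad
e_k:=\ord(1/u)\in\N.
\]
The functions $u$, $t$ and $v$ all have poles at $0$.  Comparing pole orders and
degrees in the two expressions for $t$, we obtain
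\begin{gather}
\label{orders}
\ord(1/t)=r^ke_k,\qquad \ord(1/v)=\frac{r^k}{s^l}\,e_k\ge e_k,\\
\label{degrees}
\deg(u)\le2e_k,\qquad \deg(v)=\frac{r^k}{s^l}\deg(u)\le2se_k.
\end{gather}
The poles of $u'/u$ are simple and lie among the zeros and poles of $u$, so
$\deg(u'/u)\le2\deg(u)$.  The same holds for $v$, whence
\begin{equation}
\label{degw}
\deg(w)\le2\deg(u)+2\deg(v)\le4(s+1)e_k.
\end{equation}

Near $Z=0$ we have $\phi(t)=\phi(u)^{r^k}$ and $\psi(t)=\psi(v)^{s^l}$.  Taking
logarithmic derivatives gives
\[
A(1/t)\,\frac{t'}{t}=r^kA(1/u)\,\frac{u'}{u}\quad\text{and}\quad
B(1/t)\,\frac{t'}{t}=s^lB(1/v)\,\frac{v'}{v}.
\]
Since $t$ is nonconstant, we may divide one identity by the other:
\begin{equation}
\label{key}
\frac{A(1/t)}{B(1/t)}=w\,\frac{A(1/u)}{B(1/v)}.
\end{equation}
As $A(0)=B(0)=1$, it follows from \eqref{orders} and \eqref{key} that
$\ord(w-1)\ge e_k$.  Together with \eqref{orders}--\eqref{degw}, this shows that
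every entry of
\[
\gamma_k:=(1/u,\ 1/v,\ w-1)
\]
has order at least $e_k$ and degree at most $4(s+1)e_k$.  Moreover, \eqref{key}
says that
\[
H(\gamma_k)=\frac{A(1/t)}{B(1/t)}-1,
\]
so $\ord(H(\gamma_k))\ge\ord(1/t)=r^ke_k$.  By Proposition~\ref{zero}, there is a
$k$ for which $H(\gamma_k)=0$, that is, $A(1/t)=B(1/t)$.  Since $1/t$ is a nonzero
series of positive order, we conclude that $A=B$.
\end{proof}

\begin{remark}
The point of differentiating is that the exponents $r^k$ and $s^l$ become scalar
factors.  These can be absorbed into $w$ without changing its degree, so that one
series $H$ serves for every $k$.  This is why the proof needs no relation between
$r$ and $s$.
\end{remark}


\section{Proof of Theorem~\ref{mainthm}}
\label{sec proof}

We now convert Proposition~\ref{proportional} into a commutation rule for $f$ and
$g$, which we evaluate at a common point of the two orbits.

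\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $r,s$ be the degrees of $f,g$, and let $\phi,\psi$ be B\"ottcher coordinates.
By Proposition~\ref{proportional} we have $\psi=c\phi$ with $c\in\C^*$, so
\begin{equation}
\label{conj}
\phi\circ f\iter{m}=\phi^{r^m}\quad\text{and}\quad
\phi\circ g\iter{n}=c^{s^n-1}\phi^{s^n}\qquad(m,n\in\N).
\end{equation}
Write $\phi=\ell+O(1/X)$, where $\ell\in\C[X]$ has degree one.  Replace $f,g$ by
$\ell\circ f\circ\ell\iter{-1},\,\ell\circ g\circ\ell\iter{-1}$, replace $x,y$ by
$\ell(x),\ell(y)$, and replace $\phi$ by $\phi\circ\ell\iter{-1}$.  This preserves
\eqref{conj}, and allows us to assume that $\phi=X+O(1/X)$.  Then, for nonconstant
$P,Q\in\C[X]$ and $\zeta\in\C^*$,
\begin{equation}
\label{cancel}
\phi\circ P=\zeta\cdot(\phi\circ Q)\quad\text{implies}\quad P=\zeta Q,
\end{equation}
because $P-\zeta Q$ is a polynomial which vanishes at infinity.  By \eqref{conj},
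\[
\phi\circ f\iter{m}\circ g\iter{n}=c^{r^m(s^n-1)}\phi^{r^ms^n}
\quad\text{and}\quad
\phi\circ g\iter{n}\circ f\iter{m}=c^{s^n-1}\phi^{r^ms^n},
\]
so \eqref{cancel} yields
\begin{equation}
\label{commute}
f\iter{m}\circ g\iter{n}=c^{(r^m-1)(s^n-1)}\cdot(g\iter{n}\circ f\iter{m}).
\end{equation}

Since both orbits are infinite, neither of the sequences $f\iter{m}(x)$ and
$g\iter{n}(y)$ repeats a value.  We can therefore choose
$z\in\OO_f(x)\cap\OO_g(y)$ with $0\notin\OO_g(z)$.  The orbits $\OO_f(z)$ and
$\OO_g(z)$ omit only finitely many elements of $\OO_f(x)$ and $\OO_g(y)$
respectively, so the set
\[
M:=\{(m,n)\in\N\times\N:\ f\iter{m}(z)=g\iter{n}(z)\}
\]
is infinite.  For any $(i,j)\in M$ and $m\in\N$, equation \eqref{commute} gives
\begin{equation}
\label{atz}
f\iter{i}(f\iter{m}(z))=f\iter{m}(g\iter{j}(z))
=c^{(r^m-1)(s^j-1)}\,g\iter{j}(f\iter{m}(z)).
\end{equation}
Fix $(i,j)\in M$.  We claim that $r^i=s^j$.

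If $c$ is a root of unity, then the power of $c$ in \eqref{atz} takes the same
value $\zeta$ for infinitely many $m$.  The polynomial $f\iter{i}-\zeta g\iter{j}$
then has infinitely many roots, so it is zero, and $r^i=s^j$.

If $c$ is not a root of unity, let $(m,n)$ be any element of $M$.  Applying
\eqref{atz} as it stands, and again with $(i,j)$ and $(m,n)$ interchanged, we find
\[
c^{(r^m-1)(s^j-1)}\,g\iter{j+n}(z)=f\iter{i+m}(z)
=c^{(r^i-1)(s^n-1)}\,g\iter{j+n}(z).
\]
Since $g\iter{j+n}(z)\ne0$, the two exponents of $c$ agree; that is,
\[
(s^j-1)\,r^m-(r^i-1)\,s^n=s^j-r^i.
\]
As $M$ is infinite, Corollary~\ref{pillai} forces $s^j-r^i=0$.  This proves the
claim.

Now \eqref{conj} gives $\phi\circ g\iter{j}=c^{s^j-1}\cdot(\phi\circ f\iter{i})$,
so $g\iter{j}=c^{s^j-1}f\iter{i}$ by \eqref{cancel}.  Since
$f\iter{i}(z)=g\iter{j}(z)\ne0$, the constant $c^{s^j-1}$ equals $1$.  Therefore
$f\iter{i}=g\iter{j}$.
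\end{proof}


\section{Lines and products of orbits}
\label{sec lines}

For completeness we deduce Theorem~\ref{linethm}, following the argument of
\cite[\S 7]{GTZ2}.

\begin{proof}[Proof of Theorem~\ref{linethm}]
Parametrize $L$ by $T\mapsto(\sigma_1(T),\dots,\sigma_d(T))$, where the
$\sigma_i$ are polynomials of degree at most one.  Let $E$ be the nonempty set of
indices $i$ with $\deg(\sigma_i)=1$, and for $i\in E$ put
$g_i:=\sigma_i\iter{-1}\circ f_i\circ\sigma_i$.  By hypothesis, infinitely many
values of $T$ lie in all the orbits $\OO_{g_i}(\sigma_i\iter{-1}(x_i))$ with
$i\in E$.  By Theorem~\ref{mainthm}, any two of the $g_i$ share an iterate, and it
follows that a single polynomial $h$ can be written as $g_i\iter{m_i}$, with
$m_i\in\N$, for every $i\in E$.  Put $m_i:=0$ for $i\notin E$.  Then
$f_i\iter{m_i}\circ\sigma_i=\sigma_i\circ h$ for all $i$, and the result follows
because $h(\C)=\C$.
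\end{proof}


\end{document}
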